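\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Rr}{\mathbb R}
\renewcommand{\d}{\mathrm d}
\newcommand{\G}{\mathcal G}
\newcommand{\s}{\mathbf s}
\renewcommand{\t}{\mathbf t}
\renewcommand{\gg}{\mathfrak g}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ep}{\varepsilon}
\newcommand{\wmc}{\omega_{\mathrm{MC}}}
\DeclareMathOperator{\Jac}{Jac}

\begin{document}
\title{Cartan's realization problem by induction on the rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
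We give a short proof that Cartan's realization problem is solvable exactly when its data form a Lie algebroid, and that the points of the base classify the germs of solutions. The proof is an induction on the rank, and uses neither Lie's third theorem nor a formula for the Maurer-Cartan form. We also derive the global results, and remove an integrability hypothesis from one of them.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about the existence and uniqueness of coframes with prescribed structure equations. A \textbf{coframe} on an $n$-manifold is a family of $1$-forms $\theta^1,\dots,\theta^n$ which is a basis of each cotangent space. The question is due to Cartan \cite{Cartan}, and we take it in the form studied by Fernandes and Struchiner \cite{FS}. All objects are $C^\infty$.

\begin{problem}[Cartan's Realization Problem]
Let $X$ be a manifold with functions $C_{ij}^k=-C_{ji}^k$ and vector fields $F_i$, where $1\le i,j,k\le n$. Find an $n$-manifold $M$, a coframe $\theta$ on $M$ and a map $h:M\to X$ such that
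\begin{equation}\label{eq:cartan}
\d\theta^k=\sum_{i<j}(C_{ij}^k\circ h)\,\theta^i\wedge\theta^j,
\qquad
\d h=\sum_i(F_i\circ h)\,\theta^i.
\end{equation}
\end{problem}

A solution $(M,\theta,h)$ is called a \textbf{realization}, and it \textbf{passes through} the points of $h(M)$. A \textbf{local equivalence} between two realizations is a diffeomorphism $\phi$ between open subsets such that $\phi^*\theta'=\theta$ and $h'\circ\phi=h$.

Let $A=X\times\Rr^n$, with its standard frame $e_1,\dots,e_n$. The data determine an anchor $\sharp:A\to TX$ and a skew-symmetric bracket on sections by
\begin{equation}\label{eq:A}
\sharp e_i=F_i,\qquad [e_i,e_j]=-\sum_kC_{ij}^ke_k,\qquad
[\al,f\be]=f[\al,\be]+(\sharp\al)(f)\,\be.
\end{equation}
When the Jacobi identity holds, $A$ is a Lie algebroid, the \textbf{classifying Lie algebroid} of the problem. Our purpose is to give a simpler proof of the main result of \cite{FS} (Theorems 1.4, 1.6 and 5.3 there, with the conventions of Proposition 3.2):

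\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}
\item[(i)] There is a realization through every point of $X$ if and only if $A$ is a Lie algebroid.
\end{enumerate}
When this is the case:
\begin{enumerate}
\item[(ii)] Two realizations admit a local equivalence taking $p\in M$ to $p'\in M'$ if and only if $h(p)=h'(p')$. Its germ at $p$ is unique.
\item[(iii)] Let $\G$ be a Lie groupoid integrating $A$, or the restriction of $A$ to an open subset of an orbit, and let $\wmc$ be its Maurer-Cartan form. For each $x$ in the base of $\G$, the triple $(\s^{-1}(x),\wmc,\t)$ is a realization. Any realization with $h(p)=x$ is equivalent, near $p$, to a neighborhood of $\mathbf 1_x$ in this one.
\end{enumerate}
\end{theorem}

The simplest case already shows where the difficulty lies.

\begin{example}[$X$ is a point]
Here $A$ is a Lie algebra $\gg$, and (i) asks for a frame of vector fields with the structure constants of $\gg$. This is the local form of Lie's third theorem. If $\gg$ has no center, it follows from the adjoint representation, as Lie knew. In general that representation is not faithful, and one turns to Ado's theorem, to central extensions \cite{vanEst}, or to an explicit formula for the coframe.
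\end{example}

The earlier proofs deal with this difficulty in several ways. For analytic data one can use the Cartan-K\"ahler theorem (see \cite{Bryant}). In \cite{FS}, existence comes from the integrability of $A$ over contractible open subsets of an orbit \cite{CF}, a result which contains Lie's third theorem. Uniqueness comes from a generalized Maurer-Cartan equation and the Frobenius theorem on a fibered product.

The most direct proofs known to us construct a candidate form and then show that it satisfies \eqref{eq:cartan}. Yudilevich \cite{Yudilevich} gives an integral formula and relates its Maurer-Cartan defect to the Jacobiator. Cabrera, M\u{a}rcu\c{t} and Salazar \cite{CMS} obtain the same form by lifting a spray to a pullback algebroid, and they get uniqueness from a lemma on variations of $A$-paths. Shaltut \cite{Shaltut} carries out the construction in coordinates. In a related setting, \v{S}evera and \v{S}ira\v{n} \cite{SS} solve the Maurer-Cartan equation of a differential graded manifold as an initial value problem.

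The proof given here has no candidate form to verify. Its point is that \emph{an action of $\gg$ need not be faithful to be useful: it is enough that it be nonzero}. We argue by induction on the rank, over all Lie algebroids at once:
\begin{itemize}
\item If the anchor is nonzero at $x$, then $A$ splits off the tangent bundle of an interval, and so does every realization. This lowers the rank.
\item If the anchor vanishes at $x$, the problem only involves the Lie algebra $A_x$. Any nonzero action of $A_x$ gives a Lie algebroid of the same rank to which the first case applies.
\end{itemize}
This one induction gives both existence and uniqueness. The only realizations it constructs are products with an interval, and the only analysis it uses is the basic theory of ordinary differential equations. In particular, it proves the local form of Lie's third theorem along the way.

The splitting in the first case is not new. It is the inductive step of the local splitting theorem of Dufour, Fernandes and Weinstein \cite{Dufour,Fernandes,Weinstein}, and we include its short proof. The use of a product of two realizations in the second case is Cartan's technique of the graph. What we have not found in the literature is the passage to an action algebroid, which restarts the splitting at the point where it normally stops. The spray constructions do give something that ours does not, namely a local groupoid over all of $X$, but Theorem \ref{thm:main} does not require one.

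The global theorems of \cite{FS} follow quickly from Theorem \ref{thm:main}. The first is proved there (Theorem 6.1) when $A$ is integrable over each orbit, and Remark 6.2 there suggests that it might fail otherwise. We show that the hypothesis can be dropped.

\begin{theorem}\label{thm:globalization}
Suppose that $A$ is a Lie algebroid. The germs of realizations over $x,y\in X$ occur in one connected realization if and only if $x$ and $y$ lie in the same orbit.
\end{theorem}

The second is the classification up to covering \cite[Theorem 6.8]{FS}; see Remark \ref{rem:cover} for its formulation.

\begin{theorem}\label{thm:cover}
Suppose that $A$ is a Lie algebroid. Let $(M,\theta,h)$ be a connected realization, let $L$ be the orbit containing $h(M)$, and let $\G$ be a Lie groupoid integrating $A|_L$. For any $x\in L$ there are a covering $\pi:\widetilde M\to M$ and a local diffeomorphism $\psi$ of $\widetilde M$ onto an open subset of $\s^{-1}(x)$ such that $\psi^*\wmc=\pi^*\theta$ and $\t\circ\psi=h\circ\pi$.
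\end{theorem}

\section{The classifying algebroid}

The induction will change the frame of $A$. In this section we first restate the problem in a way that does not depend on the frame, and then choose a good one.

\subsection{Realizations as actions}

Let $A\to X$ be a vector bundle with an anchor and a skew-symmetric bracket satisfying the Leibniz rule in \eqref{eq:A}.

\begin{definition}
A \textbf{realization of $A$} is a map $h:M\to X$ with a vector bundle isomorphism $h^*A\to TM$ such that the vector fields $\widehat\al$ induced by sections $\al$ of $A$ satisfy
\begin{equation}\label{eq:action}
\d h(\widehat\al)=(\sharp\al)\circ h,\qquad
[\widehat\al,\widehat\be\,]=\widehat{[\al,\be]}.
\end{equation}
An equivalence is a diffeomorphism which commutes with the maps to $X$ and preserves each $\widehat\al$.
\end{definition}

It is enough to check \eqref{eq:action} on any local frame of $A$. Indeed, the first equation is $C^\infty(X)$-linear, and once it holds both sides of the second obey the same Leibniz rule. For the bundle \eqref{eq:A}, let $\theta$ be the coframe dual to $\widehat e_1,\dots,\widehat e_n$. Since $\d\theta^k(\widehat e_i,\widehat e_j)=-\theta^k([\widehat e_i,\widehat e_j])$, equations \eqref{eq:action} are then equations \eqref{eq:cartan}. So the definition agrees with the one in the Introduction.

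\begin{remark}\label{rem:flows}
Let $\varphi_i^t$ be the flow of $\widehat e_i$. The map
\[
(t_1,\dots,t_n)\mapsto\varphi_1^{t_1}\circ\dots\circ\varphi_n^{t_n}(p)
\]
parametrizes a neighborhood of $p$. Equivalences commute with these flows, so the germ of an equivalence at $p$ is determined by its value at $p$. Also, $h$ takes integral curves of $\widehat e_i$ to integral curves of $\sharp e_i$. Hence, if the anchor vanishes at $h(p)$, then $h$ is constant near $p$.
\end{remark}

We recall two elementary facts. The Jacobiator $\Jac(\al,\be,\gamma)=[\al,[\be,\gamma]]+\text{cyclic}$ satisfies
\[
\Jac(\al,\be,f\gamma)-f\Jac(\al,\be,\gamma)=\big([\sharp\al,\sharp\be]-\sharp[\al,\be]\big)(f)\,\gamma .
\]
It follows, first, that the anchor of a Lie algebroid preserves brackets. Second, let $\gg$ be a Lie algebra acting on a manifold $Z$, that is, mapping homomorphically to the vector fields on $Z$. Give $Z\times\gg$ the action as anchor, and the bracket of $\gg$ on constant sections. Then $\Jac$ is tensorial and vanishes on constant sections. So we get a Lie algebroid, the \textbf{action algebroid} $\gg\ltimes Z$.

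\subsection{Splitting off an interval}

\begin{lemma}\label{lem:split}
Let $A\to X$ be a Lie algebroid of rank $n$ whose anchor is nonzero at $x$. Then there are coordinates $(t,y)\in I\times Y$ centered at $x$, with $I$ an interval, and a local frame $\ep_1,\dots,\ep_n$ such that:
\begin{enumerate}
\item[(a)] $\sharp\ep_1=\partial_t$, and $[\ep_1,\ep_j]=0$ for all $j$;
\item[(b)] for $j,k\ge2$, $\sharp\ep_j$ is a vector field on $Y$ and $[\ep_j,\ep_k]=\sum_{l\ge2}c_{jk}^l(y)\,\ep_l$.
\end{enumerate}
In other words, $\ep_2,\dots,\ep_n$ span a Lie algebroid $B\to Y$ of rank $n-1$, and $A=TI\times B$ near $x$.
\end{lemma}

\begin{proof}
Choose a section $\ep_1$ with $\sharp\ep_1(x)\ne0$, and coordinates in which $\sharp\ep_1=\partial_t$. Along $\{t=0\}$ choose a frame $\ep_2,\dots,\ep_n$ of the kernel of $\d t\circ\sharp$. By the Leibniz rule, $[\ep_1,\ep_j]=0$ is a linear ordinary differential equation in $t$ for $\ep_j$. Solving it extends these sections and gives a frame near $x$ which satisfies (a).

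Let $j,k\ge2$. Since $[\partial_t,\sharp\ep_j]=\sharp[\ep_1,\ep_j]=0$, the components of $\sharp\ep_j$ do not depend on $t$. Its $\partial_t$-component vanishes at $t=0$, so $\sharp\ep_j$ is a vector field on $Y$. Now write $[\ep_j,\ep_k]=\sum_lc_{jk}^l\ep_l$. Applying $\d t\circ\sharp$ gives $c_{jk}^1=0$, and the Jacobi identity gives
\[
0=[\ep_1,[\ep_j,\ep_k]]=\sum_l(\partial_tc_{jk}^l)\,\ep_l.\qedhere
\]
\end{proof}

\section{Local classification}

We now carry out the induction and deduce Theorem \ref{thm:main} from it.

\subsection{Existence and uniqueness}

\begin{prop}\label{prop:induction}
Let $A\to X$ be a Lie algebroid and let $x\in X$. There is a realization with a point $p$ such that $h(p)=x$. Any two such pointed realizations are related by a local equivalence preserving the base points.
\end{prop}

\begin{proof}
We use induction on the rank $n$. For $n=0$ the realization is a point. Let $n\ge1$, and assume the result for all Lie algebroids of rank $n-1$.

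\smallskip
\emph{Case 1: the anchor is nonzero at $x$.} Write $A=TI\times B$ near $x$, as in Lemma \ref{lem:split}. A realization $k:N\to Y$ of $B$ gives the realization $\mathrm{id}\times k:I\times N\to I\times Y$ of $A$, with $\widehat\ep_1=\partial_t$.

Conversely, take a realization of $A$ with $h(p)=x$, and write $h=(\tau,k)$ near $p$. Then $\widehat\ep_1(\tau)=1$ and $\widehat\ep_j(\tau)=0$ for $j\ge2$. So $N=\tau^{-1}(0)$ is a hypersurface transverse to $\widehat\ep_1$, and the restrictions of $k$ and of $\widehat\ep_2,\dots,\widehat\ep_n$ make it a realization of $B$. The flow $\varphi^t$ of $\widehat\ep_1$ preserves every $\widehat\ep_j$ and covers the translation in $t$. Hence $(t,q)\mapsto\varphi^t(q)$ is a local equivalence from $I\times N$ to $M$ taking $(0,p)$ to $p$.

Thus existence and uniqueness for $A$ follow from those for $B$.

\smallskip
\emph{Case 2: the anchor vanishes at $x$.} By the Leibniz rule, $[\al,\be](x)$ depends only on $\al(x)$ and $\be(x)$, so $\gg=A_x$ is a Lie algebra. By Remark \ref{rem:flows}, we need only consider realizations with $h\equiv x$. Such a realization is just an action $a\mapsto\widehat a$ of $\gg$ on an $n$-manifold which takes a basis of $\gg$ to a frame.

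For existence, let $\gg$ act on the vector space $Z=\gg$. We use translations if $\gg$ is abelian, and otherwise the adjoint action, in which $a$ acts by the vector field $v\mapsto[v,a]$. In both cases $\gg\ltimes Z$ has rank $n$ and its anchor is nonzero at some point. By Case 1 it has a realization. Restricting $\al\mapsto\widehat\al$ to constant sections gives the required action of $\gg$.

For uniqueness, let $(M,p)$ and $(M',p')$ carry two such actions, and let $\gg$ act diagonally on $M\times M'$. The anchor of $\gg\ltimes(M\times M')$ is nonzero at $(p,p')$, so Case 1 gives a realization $(f,f'):N\to M\times M'$ through this point. The maps $f$ and $f'$ are $\gg$-equivariant, so they take a frame to a frame and are local diffeomorphisms. Then $f'\circ f^{-1}$ is a local equivalence taking $p$ to $p'$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
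(i) In a realization, \eqref{eq:action} and the Jacobi identity for vector fields show that $\Jac(\al,\be,\gamma)$ induces the zero vector field. Hence this section vanishes on $h(M)$. If there is a realization through every point, $A$ is therefore a Lie algebroid. The converse is in Proposition \ref{prop:induction}.

(ii) The condition $h(p)=h'(p')$ is necessary by the definition of equivalence, and sufficient by Proposition \ref{prop:induction}. The germ is unique by Remark \ref{rem:flows}.

(iii) The Maurer-Cartan form is $\wmc(\xi)=\d R_{g^{-1}}(\xi)\in A_{\t(g)}$, for $\xi$ tangent to the $\s$-fiber at $g$. The corresponding vector field $\widehat\al$ on $\s^{-1}(x)$ is the right invariant extension of $\al$. With $h=\t$, equations \eqref{eq:action} hold by the definition of the anchor and the bracket of the Lie algebroid of $\G$. So the fiber is a realization. Since $\t(\mathbf 1_x)=x$, the last assertion follows from (ii).
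\end{proof}

\begin{remark}
When $A$ is not integrable, \cite[Theorem 5.3]{FS} is read with a groupoid integrating $A|_U$, for a small neighborhood $U$ of $x$ in its orbit. Lemma \ref{lem:split} also supplies this groupoid. Apply it repeatedly, until $A=TI^r\times B$ near $x=(0,y)$ and the anchor of $B$ vanishes at $y$. Then $U=I^r\times\{y\}$ is open in the orbit, and $A|_U=TU\times\gg$ with $\gg=B_y$. This is the Lie algebroid of the product of the pair groupoid $U\times U$ with any Lie group integrating $\gg$.

Here we quote the classical theorem that every finite dimensional real Lie algebra is the Lie algebra of a Lie group \cite[\S1.14]{DK}. When $X$ is a point, that theorem is the very statement that the groupoid exists. No other argument in this paper uses it.
\end{remark}

\section{Global equivalence}

In this section $A$ is the classifying Lie algebroid of a realization problem. Recall that two points of $X$ lie in the same orbit when they can be joined by a chain of integral curves of the $F_i$. By Remark \ref{rem:flows}, any two points of a connected realization are joined by a chain of integral curves of the $\widehat e_i$. So its image lies in one orbit.

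\subsection{The globalization problem}

We glue local solutions directly, taking care that the result is Hausdorff.

\begin{proof}[Proof of Theorem \ref{thm:globalization}]
Write $x\sim y$ if some connected realization passes through both points. By Theorem \ref{thm:main}(ii) and the observation above, it remains to show that $x\sim y$ whenever $x$ and $y$ lie in one orbit. This is trivial for $n=0$. For $n=1$, a maximal integral curve of $F_1$, with the coframe $\d t$, is a realization whose image is the orbit. So let $n\ge2$.

We claim that $\sim$ is transitive. Let $M_1$ and $M_2$ be connected realizations, with points $p_i,q_i\in M_i$ such that $h_1(q_1)=h_2(q_2)$. Identify coordinate neighborhoods of $q_1$ and $q_2$ by a local equivalence. In this common chart take a closed ball $\overline D$ whose boundary sphere $S$ contains neither $p_1$ nor $p_2$. Choose disjoint nonempty open subsets $S_1,S_2\subset S$, and put
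\[
M_i'=M_i\setminus(S\setminus S_i).
\]
This is an open set containing $p_i$. It is connected, because $M_i\setminus\overline D$ is connected for $n\ge2$ and is joined to the open ball $D$ across $S_i$.

Glue $M_1'$ to $M_2'$ along $D$. Two distinct points without disjoint neighborhoods would be the limits, in $M_1'$ and in $M_2'$, of one sequence in $D$ tending to a point of $S$. That point would lie in $S_1\cap S_2$, which is empty. So we obtain a connected Hausdorff manifold. The coframes and the maps to $X$ agree on $D$, so it is a realization through $h_1(p_1)$ and $h_2(p_2)$. This proves the claim.

Finally, let $\gamma$ be an integral curve of some $F_i$. There is a connected realization through $\gamma(t_0)$, and it passes through $\gamma(t)$ for all $t$ near $t_0$. Hence the $\sim$-class of $\gamma(t)$ is constant, and each orbit lies in one class.
\end{proof}

\subsection{The global classification problem}

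Here the usual construction of a developing map applies.

\begin{proof}[Proof of Theorem \ref{thm:cover}]
Let $P=\s^{-1}(x)$. The orbits of $\G$ are open in the connected manifold $L$, so $\t:P\to L$ is onto. The isotropy group $\G_x$ acts on $P$ by right translations. These are equivalences, and the action is free and transitive on each fiber of $\t$.

Let $E\to M$ be the space of germs of local equivalences from $M$ to $P$, with the sheaf topology. By Theorem \ref{thm:main}, each point of $M$ has a neighborhood $O$ on which such an equivalence $\phi$ is defined. A germ is determined by its value, so each element of $E|_O$ is a germ of $R_g\circ\phi$ for exactly one $g\in\G_x$. Thus $E|_O\cong O\times\G_x$, with $\G_x$ discrete, and $E\to M$ is a covering. Take for $\widetilde M$ a connected component of $E$, and for $\psi$ the evaluation of germs.
\end{proof}

\begin{remark}\label{rem:cover}
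In \cite{FS} both $\pi$ and $\psi$ are called covers, and the proof there shows that they are local diffeomorphisms onto $M$ and onto an open subset of the fiber. One cannot require $\psi$ to be a covering map in the topological sense. For instance, let $\G=\Rr^2$ and $M=(1,2)\times(0,3\pi)$, and let $\theta=\d f$ with $f(r,u)=(r\cos u,r\sin u)$. As $M$ is simply connected, $\psi$ is a translate of $f$ on each sheet. The image of $f$ is connected, but some fibers have one point and others have two.
\end{remark}

\section{An example: the Heisenberg algebra}

We close by following the induction for a Lie algebra whose adjoint action is not faithful. Let $\gg$ have basis $e_1,e_2,e_3$, with $[e_1,e_2]=e_3$ and $e_3$ central. In linear coordinates $(v_1,v_2,v_3)$, the adjoint action algebroid has anchor
\[
\sharp e_1=-v_2\,\partial_{v_3},\qquad \sharp e_2=v_1\,\partial_{v_3},\qquad \sharp e_3=0.
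\]
Near $(1,0,0)$, Lemma \ref{lem:split} holds with $t=v_3$ and
\[
\ep_1=e_2/v_1,\qquad \ep_2=v_1e_1+v_2e_2+v_3e_3,\qquad \ep_3=e_3.
\]
The algebroid $B$ has zero anchor and zero bracket, so it is realized by the coordinate fields $\partial_a,\partial_b$ on $\Rr^2$. The product realization has $h(t,a,b)=(1,0,t)$, and along $h$ we have $e_1=\ep_2-t\ep_3$ and $e_2=\ep_1$. Therefore
\[
\widehat e_1=\partial_a-t\,\partial_b,\qquad \widehat e_2=\partial_t,\qquad \widehat e_3=\partial_b,
\]
and the dual coframe is $\d a,\ \d t,\ \d b+t\,\d a$. The center, which the adjoint action does not see, has been passed down to $B$ and realized at a later stage of the induction.

\begin{thebibliography}{99}

\bibitem{Bryant}
R.~L. Bryant, \emph{Notes on exterior differential systems}, arXiv:1405.3116.

\bibitem{CMS}
A.~Cabrera, I.~M\u{a}rcu\c{t}, and M.~A. Salazar, \emph{On local integration of Lie brackets}, J. Reine Angew. Math. \textbf{760} (2020), 267--293.

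\bibitem{Cartan}
\'E.~Cartan, \emph{Sur la structure des groupes infinis de transformations}, Ann. Sci. \'Ecole Norm. Sup. (3) \textbf{21} (1904), 153--206.

\bibitem{CF}
M.~Crainic and R.~L. Fernandes, \emph{Integrability of Lie brackets}, Ann. of Math. (2) \textbf{157} (2003), 575--620.

\bibitem{Dufour}
J.-P. Dufour, \emph{Normal forms for Lie algebroids}, Banach Center Publ. \textbf{54} (2001), 35--41.

\bibitem{DK}
J.~J. Duistermaat and J.~A.~C. Kolk, \emph{Lie groups}, Universitext, Springer, 2000.

\bibitem{vanEst}
W.~T. van Est, \emph{Une d\'emonstration de \'E.~Cartan du troisi\`eme th\'eor\`eme de Lie}, Travaux en Cours, vol.~27, Hermann, 1988, pp.~83--96.

\bibitem{Fernandes}
R.~L. Fernandes, \emph{Lie algebroids, holonomy and characteristic classes}, Adv. Math. \textbf{170} (2002), 119--179.

\bibitem{FS}
R.~L. Fernandes and I.~Struchiner, \emph{The classifying Lie algebroid of a geometric structure I: classes of coframes}, Trans. Amer. Math. Soc. \textbf{366} (2014), 2419--2462; arXiv:1103.5850.

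\bibitem{SS}
P.~\v{S}evera and M.~\v{S}ira\v{n}, \emph{Integration of differential graded manifolds}, arXiv:1506.04898.

\bibitem{Shaltut}
A.~G. Shaltut, \emph{Local integration of Banach-Lie algebroids}, arXiv:2612.04748.

\bibitem{Weinstein}
A.~Weinstein, \emph{Linearization problems for Lie algebroids and Lie groupoids}, Lett. Math. Phys. \textbf{52} (2000), 93--102.

\bibitem{Yudilevich}
O.~Yudilevich, \emph{The role of the Jacobi identity in solving the Maurer-Cartan structure equation}, Pacific J. Math. \textbf{282} (2016), 487--510.

\end{thebibliography}

\end{document}
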